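\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue,hypertexnames=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assu}{Assumption}
\newenvironment{thmbis}[1]
 {\renewcommand{\thethm}{\ref*{#1}$'$}\addtocounter{thm}{-1}\begin{thm}}
 {\end{thm}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{[\![#1]\!]}

\title{A Short Proof of Convergence of the Deep BSDE Method\\ for Coupled FBSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
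Han and Long proved that, for weakly coupled forward-backward stochastic differential equations (FBSDEs), the squared error of the deep BSDE method is bounded by the step size plus the training objective. We give a short self-contained proof that rests on one contraction inequality in continuous time. It uses no discrete FBSDE, no PDE, no path regularity of the control process, and no a priori bound on the networks. We also give a short proof of their upper bound for the objective, in which the classical $L^2$-regularity theorem is needed only to supply the rate. Both theorems are obtained under fewer hypotheses than before.
\end{abstract}

\section{Introduction}

A coupled forward-backward stochastic differential equation (FBSDE) is the probabilistic counterpart of a quasilinear parabolic PDE, and both occur throughout stochastic control and finance. In high dimension, solvers that need a spatial grid are too expensive. The deep BSDE method \cite{EHJ,HJE} needs no such grid. It runs both equations forward in time, lets neural networks supply the unknown initial value and integrand, and trains the networks to meet the terminal condition.

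To justify the method, one must show that a small terminal mismatch forces a small error. Cvitani\'c and Zhang \cite{CZ} studied this question in continuous time, and Bender and Steiner \cite{BS} treated discrete approximations of decoupled equations. For coupled equations, Han and Long \cite{HL} proved two theorems. The first bounds the error by the objective function, and the second bounds the objective function by the approximation error of the networks. Their proofs pass through an implicit time discretization of the coupled system. Its solvability and convergence are substantial results, adapted from Bender and Zhang \cite{BZ}. Discrete coupled systems also underlie the extensions in \cite{NHO,RSZ}.

Several later arguments avoid this detour in other settings. Huang and Oosterlee \cite{HO} give a direct proof for the basic BSDE case. Jiang and Li \cite{JL} and Bender and Flierl \cite{BF} allow strong coupling, but they assume a classical solution of the PDE and impose regularity on the controls. The work closest to ours is that of X.~Zhang \cite{XZ}, who regards a numerical solution as a perturbed solution of the continuous FBSDE, as we do. That paper assumes the Peng--Wu monotonicity condition and a uniform bound on the second moments of the numerical solution, including its $Z$ component, and its constant depends on this bound. None of these results yields the coupled estimate of \cite{HL}, whose constant is the same for all networks.

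In this paper we prove that estimate from a single inequality, \eqref{eq:key} below. The inequality gives existence, uniqueness and stability for the FBSDE. Stability in turn gives the only time regularity that is needed, that of $Y$. The interpolated scheme solves the FBSDE up to a residual of mean square $O(h)(1+\text{squared error})$, and the error term is absorbed into the left side. The numerical $Z$ contributes no discretization residual, since it is already constant between grid points. For the second theorem, a projection argument replaces the auxiliary discrete BSDEs of \cite{HL} and removes one of their smallness conditions.

Several ingredients are borrowed. The fixed-point map is the Picard map of Antonelli \cite{An} and Pardoux and Tang \cite{PT}. The two weighted suprema in Lemma~\ref{lem:stab} are continuous-time versions of those in \cite{HL}. Lemma~\ref{lem:reg} is an $L^2$ form of the familiar Lipschitz decoupling field (see, e.g., \cite{De}). The use of the Markov property of the scheme in Section~\ref{sec:upper} comes from \cite{HL}, and the telescoping there follows the usual energy estimate for discrete BSDEs \cite{Zh}.

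Section~\ref{sec:scheme} recalls the scheme and states the results, and Section~\ref{sec:prelim} lists the assumptions and the facts we quote. Sections~\ref{sec:post} and~\ref{sec:upper} prove the first and the second theorem.

\section{The Numerical Scheme and Main Results}\label{sec:scheme}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, and let $\xi$ be an independent square-integrable random vector in $\bR^m$. Let $(\cF_t)$ be the augmented filtration they generate. We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|U\|=(E|U|^2)^{1/2}$. The FBSDE is
\begin{equation}\label{eq:fbsde}
\begin{dcases}
\rmd X_t=b(t,X_t,Y_t)\,\rmd t+\sigma(t,X_t,Y_t)\,\rmd W_t, & X_0=\xi,\\
\rmd Y_t=-f(t,X_t,Y_t,Z_t)\,\rmd t+Z_t\cdot\rmd W_t, & Y_T=g(X_T),
\end{dcases}
\end{equation}
with $\Theta=(X,Y,Z)$ taking values in $\bR^m\times\bR\times\bR^d$.

Put $h=T/N$, $t_i=ih$ and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$. Given networks $\mu_0^\pi\in\mathcal N_0'$ and $\phi_i^\pi\in\mathcal N_i$, the scheme is
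\begin{equation}\label{eq:scheme}
\begin{dcases}
X_0^\pi=\xi,\qquad Y_0^\pi=\mu_0^\pi(\xi),\qquad Z_{t_i}^\pi=\phi_i^\pi(X_{t_i}^\pi,Y_{t_i}^\pi),\\
X_{t_{i+1}}^\pi=X_{t_i}^\pi+b(t_i,X_{t_i}^\pi,Y_{t_i}^\pi)h+\sigma(t_i,X_{t_i}^\pi,Y_{t_i}^\pi)\Delta W_i,\\
Y_{t_{i+1}}^\pi=Y_{t_i}^\pi-f(t_i,X_{t_i}^\pi,Y_{t_i}^\pi,Z_{t_i}^\pi)h+Z_{t_i}^\pi\cdot\Delta W_i.
\end{dcases}
\end{equation}
The networks are trained to minimize the objective function
\[
J\coloneqq\|g(X_T^\pi)-Y_T^\pi\|^2 .
\]
We denote by $(\hat X^\pi,\hat Y^\pi,\hat Z^\pi)$ the step process equal to $(X_{t_i}^\pi,Y_{t_i}^\pi,Z_{t_i}^\pi)$ on $[t_i,t_{i+1})$, with $(\hat X_T^\pi,\hat Y_T^\pi)=(X_T^\pi,Y_T^\pi)$. We also set
\[
\tilde Z_i\coloneqq h^{-1}E\Big[\int_{t_i}^{t_{i+1}}Z_t\,\rmd t\,\Big|\,\cF_{t_i}\Big].
\]

The two theorems of \cite{HL} read as follows. Precise versions, with weaker hypotheses than in \cite{HL}, are Theorems~\ref{thm:1p} and~\ref{thm:2p}.

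\begin{thm}\label{thm:1}
Under the assumptions of Section~\ref{sec:prelim}, for small $h$,
\begin{equation}\label{eq:main1}
\sup_{t\in[0,T]}\big(\|X_t-\hat X_t^\pi\|^2+\|Y_t-\hat Y_t^\pi\|^2\big)+\int_0^T\|Z_t-\hat Z_t^\pi\|^2\,\rmd t\le C(h+J),
\end{equation}
where $C$ does not depend on $h$, $d$, $m$ or the networks.
\end{thm}

\begin{thm}\label{thm:2}
Under the assumptions of Section~\ref{sec:prelim}, including those of Theorem~\ref{thm:zhang}, for small $h$ and with a constant of the same kind,
\begin{equation}\label{eq:main2}
J\le C\Big\{h+\|Y_0-Y_0^\pi\|^2+h\sum_{i=0}^{N-1}\big\|E[\tilde Z_i\,|\,X_{t_i}^\pi,Y_{t_i}^\pi]-Z_{t_i}^\pi\big\|^2\Big\}.
\end{equation}
In particular, one may take the infimum over the networks on both sides.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

Below, $\Delta x=x_1-x_2$, and likewise for $y$ and $z$.

\begin{assu}\label{as:lip}
There are constants $k_b,k_f\in\bR$, $K\ge1$ and $b_y,\sigma_x,\sigma_y,f_x,f_z,g_x\in[0,K]$ such that
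\begin{align*}
[b(t,x_1,y)-b(t,x_2,y)]\cdot\Delta x&\le k_b|\Delta x|^2,\\
[f(t,x,y_1,z)-f(t,x,y_2,z)]\,\Delta y&\le k_f|\Delta y|^2,\\
|b(t,x_1,y_1)-b(t,x_2,y_2)|^2&\le K|\Delta x|^2+b_y|\Delta y|^2,\\
|\sigma(t,x_1,y_1)-\sigma(t,x_2,y_2)|^2&\le\sigma_x|\Delta x|^2+\sigma_y|\Delta y|^2,\\
|f(t,x_1,y_1,z_1)-f(t,x_2,y_2,z_2)|^2&\le f_x|\Delta x|^2+K|\Delta y|^2+f_z|\Delta z|^2,\\
|g(x_1)-g(x_2)|^2&\le g_x|\Delta x|^2,
\end{align*}
and $|b(t,0,0)|^2$, $|\sigma(t,0,0)|^2$, $|f(t,0,0,0)|^2$, $|g(0)|^2$ are at most $K$. The set of these constants is denoted by $\mathscr L$.
\end{assu}

\begin{assu}\label{as:hol}
For $\varphi=b,\sigma,f$ we have $|\varphi(t,\cdot)-\varphi(s,\cdot)|^2\le K|t-s|$.
\end{assu}

\begin{assu}\label{as:small}
There are $\lambda_1,\lambda_2>0$ with $\lambda_2\ge f_z$ such that
\[
A_0\coloneqq A_2\,I(-A)\big(g_xe^{AT}+A_4\,I(A)\big)<1,
\]
where $I(a)=\int_0^Te^{at}\,\rmd t$, $A=A_1+A_3$, and
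\[
A_1=2k_b+\lambda_1+\sigma_x,\quad A_2=\frac{b_y}{\lambda_1}+\sigma_y,\quad A_3=2k_f+\lambda_2,\quad A_4=\frac{f_x}{\lambda_2}.
\]
\end{assu}

\begin{assu}\label{as:net}
The functions in $\mathcal N_0'$ and $\mathcal N_i$ are measurable and grow at most linearly.
\end{assu}

Assumptions~\ref{as:lip}, \ref{as:hol} and~\ref{as:net} are made in \cite{HL}, and Assumption~\ref{as:small} is exactly the condition $\overline{A_0}<1$ of \cite[Theorem~$1'$]{HL}. Assumption~\ref{as:net} serves only to make the variables in \eqref{eq:scheme} square-integrable. From now on, $C$ denotes a constant that may change from line to line and depends only on $\mathscr L$, $T$, $\lambda_1$, $\lambda_2$ and $\|\xi\|$. The phrase ``for small $h$'' means $h\le h_0$, where $h_0>0$ depends on the same data.

Besides It\^o calculus, we use the basic existence theorem for SDEs and for BSDEs \cite{PP}. In the augmented filtration of a Brownian motion and an independent initial variable, such an equation has a unique square-integrable solution if its initial (respectively terminal) value is square-integrable and its coefficients are progressively measurable, uniformly Lipschitz and square-integrable at the origin. Nothing else is quoted in the proofs of Theorems~\ref{thm:1p} and~\ref{thm:2p}.

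For a sequence $\zeta=(\zeta_i)$ with $\zeta_i\in L^2(\cF_{t_i};\bR^d)$, put
\[
R(\zeta)\coloneqq\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}\|Z_t-\zeta_i\|^2\,\rmd t .
\]
By the definition of $\tilde Z_i$ and orthogonality,
\begin{equation}\label{eq:pyth}
R(\zeta)=R(\tilde Z)+h\sum_{i=0}^{N-1}\|\tilde Z_i-\zeta_i\|^2 .
\end{equation}
The following classical result is also an input to \cite{HL}, and we state it in the form used there. We need it only to pass from Theorem~\ref{thm:2p} to Theorem~\ref{thm:2}.

\begin{thm}[{\cite{Zh}; \cite[Section 6]{BZ}}]\label{thm:zhang}
Suppose that Assumptions~\ref{as:lip} and~\ref{as:hol} hold, together with the Bender--Zhang conditions \cite[(3.2) and (5.1)]{BZ}, which form Assumption~3 of \cite{HL}. Then $R(\tilde Z)\le Ch$. If $Z$ is c\`adl\`ag, the same bound holds for $\zeta_i=Z_{t_i}$.
\end{thm}

\section{A Posteriori Estimation of the Error}\label{sec:post}

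A \emph{triple} on $[s,T]$ is a process $\Theta=(X,Y,Z)$ in which $X$ and $Y$ are continuous and adapted with square-integrable suprema, and $Z$ is progressively measurable and square-integrable. We put
\[
\nrm{\Theta}^2\coloneqq\sup_{t\in[s,T]}\big(\|X_t\|^2+\|Y_t\|^2\big)+\int_s^T\|Z_t\|^2\,\rmd t .
\]
Consider the system with input $V$ and residuals $\alpha,\beta,\gamma,\eta$,
\begin{equation}\label{eq:pert}
\begin{dcases}
\rmd X_t=[b(t,X_t,V_t)+\alpha_t]\,\rmd t+[\sigma(t,X_t,V_t)+\beta_t]\,\rmd W_t,\\
\rmd Y_t=-[f(t,\Theta_t)+\gamma_t]\,\rmd t+Z_t\cdot\rmd W_t,\qquad Y_T=g(X_T)+\eta.
\end{dcases}
\end{equation}
Its \emph{defect} is
\[
D\coloneqq\|\eta\|^2+\int_s^Tr(t)\,\rmd t,\qquad r(t)\coloneqq\|\alpha_t\|^2+\|\beta_t\|^2+\|\gamma_t\|^2 .
\]
A triple satisfying \eqref{eq:pert} with $V=Y$ and $D<\infty$ is an \emph{approximate solution}. It is a \emph{solution} if $D=0$.

\begin{lem}\label{lem:stab}
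Suppose Assumptions~\ref{as:lip}--\ref{as:small} hold. Let $s\in[0,T]$ and $\chi\in L^2(\cF_s;\bR^m)$. There is a unique solution $\Theta$ on $[s,T]$ with $X_s=\chi$, and $Y_s$ is a.s.\ a measurable function of $\chi$. Every approximate solution $\Theta'$ on $[s,T]$ with defect $D$ satisfies
\begin{equation}\label{eq:stab}
\nrm{\Theta'-\Theta}^2\le C\big(\|X_s'-\chi\|^2+D\big).
\end{equation}
\end{lem}

\begin{proof}
Put $a_1=A_1+2\eps$, $a_2=A_2+\eps$, $a_3=A_3+2\eps$ and $a=a_1+a_3$. Since $A_0<1$, we can fix $\eps>0$ so small that
\[
\theta\coloneqq a_2\,I(-a)\big((g_x+\eps)e^{aT}+A_4\,I(a)\big)<1 .
\]
For progressively measurable $V$, let $S(V)=\operatorname*{ess\,sup}_{t\in[s,T]}e^{a_3t}\|V_t\|^2$. The processes with $S(V)<\infty$, identified up to $\rmd t\otimes\rmd\mathbb P$-null sets, form a Banach space with norm $S^{1/2}$.

Take $V,V'$ in this space. Let $\Theta$ satisfy \eqref{eq:pert} with input $V$ and no residuals, and let $\Theta'$ satisfy it with input $V'$ and defect $D$. Write $\delta$ for primed minus unprimed quantities, for example $\delta b=b(t,X',V')-b(t,X,V)$. Put $e_U(t)=\|\delta U_t\|^2$ for $U=X,Y,Z,V$, and $D'=e_X(s)+D$. By It\^o's formula, for a.e.\ $t$,
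\[
\dot e_X=E\big[2\,\delta X\cdot(\delta b+\alpha)+|\delta\sigma+\beta|^2\big],\qquad
-\dot e_Y+e_Z=2E\big[\delta Y(\delta f+\gamma)\big].
\]
In $\delta b$ we change $x$ separately from $y$, and in $\delta f$ we change $y$ separately from $(x,z)$. Assumption~\ref{as:lip} and Young's inequality then give
\begin{align*}
2\,\delta X\cdot(\delta b+\alpha)&\le(2k_b+\lambda_1+\eps)|\delta X|^2+\lambda_1^{-1}b_y|\delta V|^2+C|\alpha|^2,\\
|\delta\sigma+\beta|^2&\le(\sigma_x+\eps)|\delta X|^2+(\sigma_y+\eps)|\delta V|^2+C|\beta|^2,\\
2\,\delta Y(\delta f+\gamma)&\le(2k_f+\lambda_2+2\eps)|\delta Y|^2+\frac{f_x|\delta X|^2+f_z|\delta Z|^2}{\lambda_2+\eps}+C|\gamma|^2,\\
|\delta Y_T|^2&\le(g_x+\eps)|\delta X_T|^2+C|\eta|^2 .
\end{align*}
Thus, with $\kappa=1-f_z/(\lambda_2+\eps)>0$,
\begin{equation}\label{eq:ode}
\dot e_X\le a_1e_X+a_2e_V+Cr,\qquad -\dot e_Y+\kappa e_Z\le a_3e_Y+A_4e_X+Cr .
\end{equation}
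Let $P=\sup_te^{-a_1t}e_X(t)$. Multiply the first inequality by $e^{-a_1t}$ and integrate forward from $s$. Multiply the second by $e^{a_3t}$ and integrate backward from $T$. This yields
\begin{equation}\label{eq:PS}
P\le a_2I(-a)\,S(\delta V)+CD',\qquad
S(\delta Y)\le\big((g_x+\eps)e^{aT}+A_4I(a)\big)P+CD',
\end{equation}
and hence
\begin{equation}\label{eq:key}
S(\delta Y)\le\theta\,S(\delta V)+CD' .
\end{equation}

\emph{Stability and uniqueness.} Take $V=Y$ and $V'=Y'$. Then \eqref{eq:key} gives $S(\delta Y)\le CD'$, and \eqref{eq:PS} gives $P\le CD'$. Integrating the second inequality in \eqref{eq:ode} gives $\int_s^Te_Z\,\rmd t\le CD'$. This proves \eqref{eq:stab}, and uniqueness follows.

\emph{Existence.} Given $V$, solve \eqref{eq:pert} without residuals: first the SDE with $X_s=\chi$, then the BSDE. By \eqref{eq:key} with $D'=0$, the map $V\mapsto Y$ is a contraction, and its fixed point gives a solution. We may carry out this construction in the augmented filtration generated by $\chi$ and $(W_t-W_s)_{t\ge s}$, which is contained in $(\cF_t)_{t\ge s}$. Therefore $Y_s$ is a.s.\ a function of $\chi$.
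\end{proof}

From now on $\Theta=(X,Y,Z)$ is the solution of \eqref{eq:fbsde}.

\begin{lem}\label{lem:reg}
Under Assumptions~\ref{as:lip}--\ref{as:small}, the following hold.
\begin{enumerate}[(a)]
\item $\nrm{\Theta}\le C$.
\item If $\cG\subset\cF_t$ is a $\sigma$-field and $\chi\in L^2(\cG;\bR^m)$, then $\|Y_t-E[Y_t|\cG]\|\le C\|X_t-\chi\|$.
\item $\|X_t-X_s\|^2+\|Y_t-Y_s\|^2\le C(t-s)$ for $s\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The constant triple $(\xi,0,0)$ is an approximate solution with defect at most $C$. Apply \eqref{eq:stab}.

(b) Let $\Theta'$ be the solution on $[t,T]$ with $X_t'=\chi$. By Lemma~\ref{lem:stab}, $Y_t'$ is a.s.\ equal to a $\cG$-measurable variable, and $\|Y_t-Y_t'\|\le C\|X_t-\chi\|$. The conditional expectation approximates $Y_t$ at least as well as $Y'_t$ does.

(c) The bound for $X$ follows from (a) and the linear growth of $b$ and $\sigma$. For $Y$, write
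\[
Y_t-Y_s=\big(Y_t-E[Y_t|\cF_s]\big)-E\Big[\int_s^tf(u,\Theta_u)\,\rmd u\,\Big|\,\cF_s\Big].
\]
The first term has squared norm at most $C(t-s)$, by (b) with $\cG=\cF_s$ and $\chi=X_s$. The second has squared norm at most $(t-s)\int_0^T\|f(u,\Theta_u)\|^2\,\rmd u\le C(t-s)$, by (a).
\end{proof}

\begin{thmbis}{thm:1}\label{thm:1p}
Suppose Assumptions~\ref{as:lip}--\ref{as:net} hold. Then \eqref{eq:fbsde} has a unique solution, and \eqref{eq:main1} holds for small $h$ and all networks, with $C$ depending only on $\mathscr L$, $T$, $\lambda_1$, $\lambda_2$ and $\|\xi\|$.
\end{thmbis}

\begin{rem}
This contains \cite[Theorem~$1'$]{HL}, which assumes the Bender--Zhang conditions in addition.
\end{rem}

\begin{proof}
Extend the scheme to a triple $\Theta^\pi$ on $[0,T]$ by setting, for $t\in[t_i,t_{i+1})$, $Z_t^\pi=Z_{t_i}^\pi$ and
\begin{align*}
X_t^\pi&=X_{t_i}^\pi+b(t_i,X_{t_i}^\pi,Y_{t_i}^\pi)(t-t_i)+\sigma(t_i,X_{t_i}^\pi,Y_{t_i}^\pi)(W_t-W_{t_i}),\\
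Y_t^\pi&=Y_{t_i}^\pi-f(t_i,\Theta_{t_i}^\pi)(t-t_i)+Z_{t_i}^\pi\cdot(W_t-W_{t_i}).
\end{align*}
Then $\Theta^\pi$ is an approximate solution with $\|\eta\|^2=J$ and $\gamma_t=f(t_i,\Theta_{t_i}^\pi)-f(t,\Theta_t^\pi)$. The residuals $\alpha_t$ and $\beta_t$ are the corresponding differences for $b$ and $\sigma$. The two terms of $\gamma_t$ have the same $z$-argument, so Assumptions~\ref{as:lip} and~\ref{as:hol} give
\[
r(t)\le C\big(h+\|X_t^\pi-X_{t_i}^\pi\|^2+\|Y_t^\pi-Y_{t_i}^\pi\|^2\big)
\le Ch\big(1+\|X_{t_i}^\pi\|^2+\|Y_{t_i}^\pi\|^2+\|Z_{t_i}^\pi\|^2\big).
\]
Let $\mathcal E=\nrm{\Theta^\pi-\Theta}^2$, which is finite. Integrating in $t$ and using Lemma~\ref{lem:reg}(a), we get
\begin{equation}\label{eq:res}
\int_0^Tr(t)\,\rmd t\le Ch\big(1+\nrm{\Theta^\pi}^2\big)\le Ch(1+\mathcal E).
\end{equation}
Now \eqref{eq:stab} gives $\mathcal E\le C(J+h+h\mathcal E)$. For small $h$ the last term is absorbed, so
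\begin{equation}\label{eq:interp}
\mathcal E\le C(h+J).
\end{equation}
Finally, $\hat Z^\pi=Z^\pi$, and for $t\in[t_i,t_{i+1})$ we have $X_t-\hat X_t^\pi=(X_t-X_{t_i})+(X_{t_i}-X_{t_i}^\pi)$, and likewise for $Y$. Hence \eqref{eq:main1} follows from \eqref{eq:interp} and Lemma~\ref{lem:reg}(c).
\end{proof}

\section{An Upper Bound for the Objective Function}\label{sec:upper}

Let $\Lambda_i=(X_{t_i}^\pi,Y_{t_i}^\pi)$ be the state of the scheme. If $b$ and $\sigma$ do not depend on $y$, we may instead take $\Lambda_i=X_{t_i}^\pi$ for all $i$. In either case $\Lambda_i$ is $\cF_{t_i}$-measurable, it determines $X_{t_i}^\pi$, and $\Lambda_{i+1}$ is a function of $(\Lambda_i,\Delta W_i)$. Write
\[
\Pi_iU=E[U|\Lambda_i],\qquad \Pi_i^\perp U=U-\Pi_iU .
\]

The networks see only $\Lambda_i$, so we must bound $\Pi_i^\perp\tilde Z_i$. The next lemma does this using the error in $X$ \emph{up to the current time} only. This lets Gronwall's inequality close the argument without a further smallness condition. The lemma is proved at the end of the section.

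\begin{lem}\label{lem:proj}
Suppose Assumptions~\ref{as:lip}--\ref{as:net} hold, and let $M_n=\max_{i\le n}\|X_{t_i}-X_{t_i}^\pi\|^2$. For small $h$ and $1\le n\le N$,
\[
h\sum_{i=0}^{n-1}\|\Pi_i^\perp\tilde Z_i\|^2\le C\big(h+R(\tilde Z)+M_n\big).
\]
\end{lem}

\begin{thmbis}{thm:2}\label{thm:2p}
Suppose Assumptions~\ref{as:lip}--\ref{as:net} hold. For small $h$, all networks and all $\zeta_i\in L^2(\cF_{t_i};\bR^d)$,
\begin{equation}\label{eq:main2p}
J\le C\Big\{h+R(\zeta)+\|Y_0-Y_0^\pi\|^2+h\sum_{i=0}^{N-1}\|\Pi_i\zeta_i-Z_{t_i}^\pi\|^2\Big\}.
\end{equation}
\end{thmbis}

\begin{rem}
Taking $\zeta=\tilde Z$ and applying Theorem~\ref{thm:zhang} gives \eqref{eq:main2}. The choices $\zeta_i=Z_{t_i}$ and $\Lambda_i=X_{t_i}^\pi$ give the c\`adl\`ag and decoupled variants in \cite[Theorem~$2'$]{HL}. That theorem assumes two inequalities, $\overline{A_0}'<1$ and $\overline{B_0}<1$. The first implies Assumption~\ref{as:small}, because $\overline{A_0}'$ is $A_0$ with $g_x$ replaced by $(1+\lambda_3)g_x$ for some $\lambda_3>0$. The second is not needed.
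\end{rem}

\begin{rem}
Path regularity cannot be avoided in Theorem~\ref{thm:2}. By \eqref{eq:pyth} and Theorem~\ref{thm:1p}, $R(\tilde Z)\le C(h+J)$. So any proof that $J=O(h)$ is attainable also proves $R(\tilde Z)=O(h)$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:2p}]
By \eqref{eq:pyth}, and since $\Pi_i$ is a contraction, it suffices to treat $\zeta=\tilde Z$. Let $B_0$ be the quantity in braces in \eqref{eq:main2p}. Let $e_X,e_Y,e_Z$ be the mean squares of the components of $\Theta^\pi-\Theta$, and let $r$ be as in \eqref{eq:res}. Put
\[
B=B_0+\int_0^Tr\,\rmd t,\qquad G_n=\int_0^{t_n}(e_X+e_Y)\,\rmd t,\qquad U_n=\sup_{t\le t_n}(e_X+e_Y)(t).
\]
Subtract the equations for $\Theta^\pi$ and $\Theta$, and integrate both forward from $0$. The Cauchy--Schwarz inequality and It\^o's isometry give, for $t\le t_n$,
\begin{equation}\label{eq:fwd}
e_X(t)\le C(B+G_n),\qquad e_Y(t)\le C\Big(B+G_n+\int_0^{t_n}e_Z\,\rmd u\Big).
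\end{equation}
On $[t_i,t_{i+1})$ we have
\[
Z_t-Z_t^\pi=(Z_t-\tilde Z_i)+\Pi_i^\perp\tilde Z_i+(\Pi_i\tilde Z_i-Z_{t_i}^\pi).
\]
Lemma~\ref{lem:proj} and the first bound in \eqref{eq:fwd} therefore give
\[
\int_0^{t_n}e_Z\,\rmd u\le C(B+M_n)\le C(B+G_n).
\]
Hence $U_n\le C(B+G_n)\le C\big(B+h\sum_{j=1}^nU_j\big)$. For small $h$ the term $j=n$ is absorbed, and the discrete Gronwall inequality yields $U_N\le CB$. Since $Y_T=g(X_T)$, it follows from \eqref{eq:res} and \eqref{eq:interp} that
\[
J\le2g_xe_X(T)+2e_Y(T)\le CB\le C(B_0+hJ).
\]
Absorbing the last term for small $h$ proves \eqref{eq:main2p}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:proj}}

Put $q_i=\|\Pi_i^\perp Y_{t_i}\|^2$, $p_i=\|\Pi_i^\perp\tilde Z_i\|^2$ and $R_i=\int_{t_i}^{t_{i+1}}\|Z_t-\tilde Z_i\|^2\,\rmd t$. Lemma~\ref{lem:reg}(b) with $\chi=X_{t_i}^\pi$ gives
\begin{equation}\label{eq:q}
q_i\le CM_n\qquad(i\le n).
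\end{equation}
Fix $i<n$. We test the backward equation
\[
Y_{t_i}+\int_{t_i}^{t_{i+1}}Z_t\cdot\rmd W_t=Y_{t_{i+1}}+\int_{t_i}^{t_{i+1}}f(t,\Theta_t)\,\rmd t
\]
against $\Psi=\Pi_i^\perp Y_{t_i}+(\Pi_i^\perp\tilde Z_i)\cdot\Delta W_i$. By It\^o's isometry and the definition of $\tilde Z_i$, the inner product of $\Psi$ with the left side is $q_i+hp_i=\|\Psi\|^2$.

Since $\Delta W_i$ is independent of $\cF_{t_i}$, we have $E[\Psi|\Lambda_i,\Delta W_i]=0$. So $\Psi$ is orthogonal to every square-integrable function of $(\Lambda_i,\Delta W_i)$. One such function is
\[
\Pi_{i+1}Y_{t_{i+1}}+h\bar f_i,\qquad\text{where }\bar f_i=f(t_i,X_{t_i}^\pi,\Pi_iY_{t_i},\Pi_i\tilde Z_i).
\]
Subtracting it from the right side and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:step}
\sqrt{q_i+hp_i}\le\sqrt{q_{i+1}}+\sqrt{h\rho_i},\qquad
\rho_i\coloneqq\int_{t_i}^{t_{i+1}}\|f(t,\Theta_t)-\bar f_i\|^2\,\rmd t .
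\end{equation}
By Assumptions~\ref{as:lip} and~\ref{as:hol}, Lemma~\ref{lem:reg}(c) and \eqref{eq:q}, there is a constant $C_1>0$, of the same kind as $C$, such that
\[
\rho_i\le C_1\big[hp_i+R_i+h(h+M_n)\big].
\]
Square \eqref{eq:step} and apply Young's inequality. For $h\le1/(4C_1)$ this gives
\begin{align*}
q_i+hp_i&\le(1+4C_1h)\,q_{i+1}+\Big(h+\frac1{4C_1}\Big)\rho_i\\
&\le q_{i+1}+\tfrac12hp_i+\tfrac12R_i+Ch(h+M_n),
\end{align*}
where we used \eqref{eq:q} again. On summing over $i<n$, the $q_i$ telescope and leave
\[
\frac h2\sum_{i=0}^{n-1}p_i\le q_n+\frac12R(\tilde Z)+C(h+M_n).
\]
The lemma follows because $q_n\le CM_n$. \qed

\end{document}
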